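\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CZ}{\mathcal{C}^{\mathbb{Z}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
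\newcommand{\CU}{\mathcal{U}}
\newcommand{\sus}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\pvd}{\mathsf{pvd}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[The number of summands of a cluster tilting object]{The index and the number of summands of a higher cluster tilting object}
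\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index with respect to an \(n\)-cluster tilting object \(T\) takes values in a free abelian group, whose rank is the number of indecomposable summands of \(T\). For \(n=2\), Dehy--Keller showed that this number does not depend on \(T\). For \(n\geq3\) this is a conjecture, and their method is unavailable because an \(n\)-cluster tilting object can have index zero.

We prove the conjecture in characteristic zero for categories that carry a grading with non-zero Gorenstein parameter. No positivity is required of the grading. The result applies to generalised cluster categories of finite-dimensional algebras, to graded isolated Gorenstein singularities and to positively graded self-injective algebras.

The proof shows that the graded determinant of the error term of the index is independent of \(T\), up to sign. It rests on a trace formula for derivations of finite-dimensional dg algebras. The formula also shows that the graded Cartan determinant of any \(\BZ\)-graded finite-dimensional algebra of finite global dimension is constant.
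\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The index entered cluster theory through Palu's work on the Caldero-Chapoton map \cite{Pa}, and it is the categorical counterpart of the \(\mathbf g\)-vector. J{\o}rgensen \cite{Jo} extended it to an \(n\)-cluster tilting subcategory \(\CT\) of a triangulated category \(\CC\). Building on \cite{PPPP}, J{\o}rgensen--Shah \cite{JS} then showed that it induces an isomorphism
\[
K_0(\CC,\mathbb E_\CT,\mathfrak s_\CT)\overset{\cong}{\longrightarrow}K_0^{\mathrm{sp}}(\CT)
\]
from the Grothendieck group of a relative extriangulated structure on \(\CC\). If \(\CT=\add T\), then this group is free. Its rank is the number \(|T|\) of isomorphism classes of indecomposable summands of \(T\), which plays the part of the number of variables in a cluster. A basic question of higher cluster theory is whether this rank belongs to \(\CC\) itself:
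\begin{center}
\emph{Do any two \(n\)-cluster tilting objects \(T,U\in\CC\) satisfy \(|T|=|U|\)?}
\end{center}
The answer is known to be positive in the following situations:
\begin{itemize}[leftmargin=20pt,noitemsep]
\item when \(n=2\), by Dehy--Keller \cite{DK} for \(2\)-Calabi-Yau categories and by Iyama \cite{Iy} for categories of modules;
\item for higher cluster categories of hereditary algebras \cite{Tho}, \cite{Wr}, \cite{ZZ};
\item for categories with finitely many indecomposable objects, where Bin--Han--Hu \cite{BHH} also obtain derived equivalences; and
\item for the cluster category of a Calabi-Yau dg algebra \(\Pi\), provided every \(n\)-cluster tilting object lifts to a silting object of \(\per\Pi\) \cite{HI}.
\end{itemize}
Hanihara--Iyama conjecture a positive answer for all such cluster categories; see \cite[Sec.\ 1.2]{HI}. For singularity categories the question is the numerical part of Van den Bergh's problem of comparing non-commutative crepant resolutions \cite{VdB}.

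Dehy--Keller prove that the indices of the summands of \(U\) form a basis of \(K_0^{\mathrm{sp}}(\CT)\). For larger \(n\) this fails completely: the index of \(U\) can be zero (see Remark~\ref{rem:zero}). We therefore take a different route, which does not connect \(T\) to \(U\) by mutations or derived equivalences.

Let \(k\) be an algebraically closed field of characteristic zero, and let \(n\geq2\). We call \(\CC\) \emph{graded} if \(\CC=\per\CR\) for a dg algebra \(\CR\) with an additional \(\BZ\)-grading. The graded perfect modules then form a triangulated category \(\CZ\) with a grading shift \((1)\), and every rigid object of \(\CC\) lifts to \(\CZ\) (see Lemma~\ref{lem:gradable}).

\begin{thmx}\label{thm:A}
Let \(\CC\) be a \(\Hom\)-finite, graded, triangulated category such that \(\CZ\) has a Serre functor \(\BS\). Suppose some \(n\)-cluster tilting object of \(\CC\) has a lift \(T\in\CZ\) with
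\[
(\BS\sus^{-n})^{r}T\cong T(w)\qquad\text{for some }r>0\text{ and }w\neq0.
\]
Then \(|U|=|T|\) for every \(n\)-cluster tilting object \(U\) of \(\CC\).
\end{thmx}

The condition on \(T\) is automatic if \(\BS\cong\sus^n(w)\) with \(w\neq0\), that is, if \(\CC\) is \(n\)-Calabi-Yau with non-zero Gorenstein parameter. This gives a positive answer for the main families of examples in the subject.

\begin{corx}\label{cor:B}
\leavevmode
\begin{enumerate}[\textup{(\roman*)}]
\item Let \(\Pi\) be an \((n+1)\)-Calabi-Yau dg algebra with \(H^{>0}\Pi=0\) and \(\dim H^0\Pi<\infty\). Suppose \(\Pi\) has a grading for which the Calabi-Yau isomorphism is homogeneous of non-zero weight, as a Calabi-Yau completion does. Then every \(n\)-cluster tilting object \(U\) of \(\per\Pi/\pvd\Pi\) has \(|U|=|\Pi|\).
\item Let \(A\) be a finite-dimensional algebra of global dimension at most \(n\) whose cluster category \(\CC_n(A)\) is \(\Hom\)-finite. Then every \(n\)-cluster tilting object \(U\) of \(\CC_n(A)\) has \(|U|=|A|\). Every \(n\)-cluster tilting subcategory of \(\mathsf D^b(\md A)\) has exactly \(|A|\) orbits of indecomposable objects under \(\BS\sus^{-n}\).
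\item Let \(R=\bigoplus_{i\geq0}R_i\) be a commutative Gorenstein isolated singularity of dimension \(d\geq3\), with \(R_0=k\) and completion \(\widehat R\). Then \(|M|\) is the same for all \((d-1)\)-cluster tilting modules \(M\in\CM\widehat R\), that is, for all Cohen-Macaulay generators giving non-commutative crepant resolutions.
\item Let \(\Lambda=\bigoplus_{i\geq0}\Lambda_i\) be a finite-dimensional self-injective algebra with \(\Lambda_0\) semisimple. Then \(|M|\) is the same for all \(n\)-cluster tilting \(\Lambda\)-modules \(M\).
\end{enumerate}
\end{corx}

We extract \(|T|\) from the failure of the index to be additive. By \cite{Jo} and \cite{JS}, this failure is measured by a homomorphism
\[
\theta_\CT\colon K_0(\md\CT)\longrightarrow K_0^{\mathrm{sp}}(\CT),
\]
which sends a simple module to the alternating sum of the terms of an Auslander-Reiten \((n+2)\)-angle. In \(\CZ\) it is a square matrix of size \(|T|\) over \(\BZ[t^{\pm1}]\). The self-duality of Auslander-Reiten angles makes \(\det\theta_\CT\) palindromic up to sign, and the centre of symmetry is proportional to \(w|T|\). The cokernel of \(\theta_\CT\) is \(K_0(\CZ)\), so \(\det\theta_\CT\) is determined by \(\CZ\) up to a unit \(\pm t^m\). However, such a unit moves the centre of symmetry, so the whole problem is to show that \(m=0\).

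\begin{thmx}[=Theorem~\ref{thm:det}]\label{thm:C}
Let \(\CC\) be a \(\Hom\)-finite, graded, triangulated category such that \(\CZ\) has a Serre functor. If \(\CT,\CU\subseteq\CZ\) are \(n\)-cluster tilting subcategories consisting of finitely many \((1)\)-orbits of indecomposable objects, then \(\det\theta_\CT=\pm\det\theta_\CU\).
\end{thmx}

Graded Cartan determinants have been used before to compare positively graded algebras; see Rouquier \cite{Ro}. Positivity normalises a determinant by its constant term. That is not available here, since we have no control over the weights in the endomorphism algebra of an arbitrary \(U\). Its place is taken by a trace formula (Theorem~\ref{thm:trace}), whose simplest consequence is the following.

\begin{thmx}\label{thm:D}
The graded Cartan determinant of a finite-dimensional \(\BZ\)-graded \(k\)-algebra of finite global dimension is \(\pm1\).
\end{thmx}

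The usual argument gives only \(\pm t^m\). For non-negative gradings with semisimple part in weight zero, the statement goes back to Wilson \cite{Wi}. Our proof uses chain-level forms of results of Shklyarov \cite{Sh} and Lunts \cite{Lu}; compare also \cite{BZN}. It was suggested by the genus one relation of topological field theory known as the \(1/12\)-axiom (see \cite{LS}), but no field theory is used. Both the grading and the characteristic are essential to our method, and the conjecture of Hanihara--Iyama is not settled here for categories without such a grading.

Section~\ref{sec:background} fixes conventions and prepares the facts we need on dg algebras. Section~\ref{sec:trace} contains the trace formula and Theorem~\ref{thm:D}. In Section~\ref{sec:theta} we study \(\theta_\CT\) and prove Theorems~\ref{thm:A} and~\ref{thm:C}. Corollary~\ref{cor:B} is deduced in Subsection~\ref{subsec:applications}.

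\section{Background}\label{sec:background}

Subsection~\ref{subsec:conventions} sets out our notation. Subsection~\ref{subsec:connective} provides finite-dimensional models and resolutions of dg algebras, and Subsection~\ref{subsec:graded} explains the passage from \(\CC\) to \(\CZ\).

\subsection{Conventions and notation}\label{subsec:conventions}

Throughout, \(k\) is algebraically closed of characteristic zero and \(n\geq 2\). Modules are right modules. We follow \cite{Ke94} for dg algebras and \cite{IY} for \(n\)-cluster tilting subcategories.

\begin{enumerate}[(\roman*)]
\item The Koszul sign rule is in force. For a homogeneous map \(f\) between complexes, put \(\partial f=df-(-1)^{|f|}fd\). The supertrace on a finite-dimensional complex is denoted by \(\str\). It vanishes on supercommutators, and hence on each \(\partial f\). The supertrace of a chain map can be computed on cohomology.

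\item The word \emph{graded} refers to an additional \(\BZ\)-grading by \emph{weight}. Differentials preserve weight, and weights contribute no signs. We put \(X(1)_w=X_{w+1}\). For a graded dg algebra \(\Omega\), the perfect graded modules form \(\per^\BZ\Omega\), and the graded modules with finite-dimensional total cohomology form \(\pvd^\BZ\Omega\). Subcategories generated by graded objects, including \(\add X\), are understood to be closed under \((\pm1)\). The complex \(\RHom(X,Y)\) is graded, with the morphisms from \(X\) to \(Y(w)\) in weight \(w\).

\item An object is \emph{built from} a set of objects if it lies in the triangulated subcategory they generate. Direct summands are not allowed here.

\item Grothendieck groups of graded modules are \(\BZ[t^{\pm1}]\)-modules with \(t[X]=[X(-1)]\). If \(\RHom(X,Y)\) has finite-dimensional cohomology, then the \emph{Euler form} is
\[
\lan X,Y\ran=\sum_{i,w}(-1)^i\dim H^i\RHom(X,Y)_w\;t^w .
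\]
It is linear in \(Y\), and antilinear in \(X\) for the involution \(\ol t=t^{-1}\).

\item\label{item:disc} The \emph{discriminant} of such a form on a free \(\BZ[t^{\pm1}]\)-module of finite rank is the determinant of its Gram matrix. It is independent of the basis, because each unit \(u=\pm t^m\) satisfies \(u\ol u=1\). Over \(\BQ[t^{\pm1}]\) the discriminant is well defined up to a factor in \(\BQ^\times\).
\end{enumerate}

\subsection{Connective dg algebras}\label{subsec:connective}

\begin{defn}
In this paper, a graded dg algebra \(\Omega\) is \emph{connective} if \(\Omega^i=0\) for \(i>0\) and each \(H^i\Omega\) is finite-dimensional. It is \emph{regular} if, in addition, the simple \(H^0\Omega\)-modules are perfect over \(\Omega\).
\end{defn}

Up to graded Morita equivalence, a connective \(\Omega\) is \emph{basic}: there are orthogonal idempotents \(e_i\) of weight zero, with sum \(1\), whose span \(R\) maps isomorphically onto \(H^0\Omega/\rad H^0\Omega\). Let \(S_i=e_iR\) be the simple modules. Truncations and composition series show that each object of \(\pvd^\BZ\Omega\) is built from the \(S_i\).

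\begin{lem}\label{lem:basic}
Let \(\Omega\) be basic and connective.
\begin{enumerate}[\textup{(\roman*)}]
\item The \([e_i\Omega]\) and the \([S_i]\) are bases of \(K_0(\per^\BZ\Omega)\) and \(K_0(\pvd^\BZ\Omega)\), dual under the Euler form.
\item If \(\Omega\) is regular, then the bimodule \(\Omega\) is built from the \(\Omega e_i\otimes_k e_j\Omega\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(M\neq0\) have degreewise finite-dimensional cohomology, with highest non-zero term \(H^jM\). Lift a projective cover of \(H^jM\) to a map \(\sus^{-j}F\to M\) with \(F\in\add\Omega\). This map induces an isomorphism on \(H^j(-\Lo_\Omega R)\). If \(H^*(M\Lo_\Omega R)\) is finite-dimensional, then passing to the cone lowers its dimension. By induction, \(M\) is then built from the \(e_i\Omega\).

This applies to perfect modules, and (i) follows since \(\lan e_i\Omega,S_j\ran=\delta_{ij}\). For (ii), apply it over the enveloping algebra, using \(\Omega\Lo_{\Omega^e}R^e\cong R\Lo_\Omega R\).
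\end{proof}

The trace formula requires dg algebras that are finite-dimensional as vector spaces. Results like the next one appear in \cite{Or} and \cite{RS}; we give a proof that respects weights.

\begin{lem}\label{lem:models}
Let \(\Omega\) be connective and let \(X=X_1\oplus\dots\oplus X_s\in\pvd^\BZ\Omega\).
\begin{enumerate}[\textup{(\roman*)}]
\item If \(\Omega\) is regular, then \(\REnd(X)\) is quasi-isomorphic to a finite-dimensional graded dg algebra, compatibly with the projections onto the \(X_i\).
\item If \(H^{>0}\REnd(X)=0\), then \(\REnd(X)\) is quasi-isomorphic to a finite-dimensional connective graded dg algebra.
\end{enumerate}
\end{lem}

\begin{proof}
Assume \(\Omega\) is basic and put \(I=\Ker(\Omega\to R)\). The dg algebra \(\REnd(R)\) is quasi-isomorphic to the dual of the bar construction \(\bigoplus_{j\geq0}(\sus I)^{\otimes_Rj}\). Homotopy transfer over the semisimple algebra \(R\) gives an \(A_\infty\)-structure on \(H^*I\). It also gives a quasi-isomorphism of dg coalgebras from \(\bigoplus_{j\geq0}(\sus H^*I)^{\otimes_Rj}\) to the bar construction. Now \(\sus H^*I\) lives in negative degrees and is degreewise finite-dimensional. So \(\REnd(R)\) has a model \(E\) with \(E^{<0}=0\), \(E^0=R\) and each \(E^i\) finite-dimensional.

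Each \(X_i\) is built from simple modules, so it corresponds to a semi-free \(E\)-module of finite rank. Hence \(\REnd(X)\) has a model whose underlying space is a finite sum of shifts of summands of \(E\). This model is bounded below and degreewise finite-dimensional, and in case (ii) its subalgebra \(\tau_{\leq0}\) is as required.

In case (i), choose \(g\geq1\) with \(H^{>g}E=0\). Let \(V\subseteq E^g\) be a graded \(R\)-subbimodule complementary to the cycles. Then \(V\oplus E^{>g}\) is an acyclic dg ideal. Replace \(E\) by the finite-dimensional quotient before forming the model.
\end{proof}

The following construction is Auslander's, in the form used by Kuznetsov--Lunts \cite{KL}.

\begin{lem}\label{lem:auslander}
Let \(\Lambda\) be a finite-dimensional connective graded dg algebra. There is a finite-dimensional regular graded dg algebra \(\CA\), with an idempotent \(f_0\) of degree and weight zero, such that \(f_0\CA f_0\) is quasi-isomorphic to \(\Lambda\).
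\end{lem}

\begin{proof}
The image of the ideal \(d\Lambda^{-1}\) in \(\Lambda^0/\rad\Lambda^0\) is generated by a central idempotent. Lift this to an idempotent \(p\in\Lambda^0\) of weight zero. Then \(p\in d\Lambda^{-1}\), so \(p\Lambda\) is contractible and we may replace \(\Lambda\) by \((1-p)\Lambda(1-p)\). Now \(J=\rad\Lambda^0\oplus\Lambda^{<0}\) is a dg ideal, \(\Lambda/J\) is semisimple, and \(J^N=0\) for some \(N\).

Put \(J^l=\Lambda\) for \(l\leq0\). Define a matrix dg algebra \(\CA\) with idempotents \(f_0,\dots,f_{N-1}\) by
\[
f_j\CA f_i=J^{j-i}/J^{N-i},
\]
with multiplication induced from \(\Lambda\). Then \(f_0\CA f_0=\Lambda\). The simple modules are the summands of \(\Lambda/J\), placed at one of the \(f_j\). There are inclusions \(f_{j+1}\CA\subseteq f_j\CA\), where \(f_N\CA=0\). The quotient is perfect, and its component at \(f_i\) is \(J^{j-i}/J^{j-i+1}\). This component is zero for \(i>j\) and is \(\Lambda/J\) for \(i=j\). By induction on \(j\), the simple modules at \(f_j\) are perfect.
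\end{proof}

\subsection{Graded triangulated categories}\label{subsec:graded}

\begin{setup}\label{setup:graded}
Let \(\CR\) be a graded dg algebra such that \(\CC=\per\CR\) is \(\Hom\)-finite, and put \(\CZ=\per^\BZ\CR\).
\end{setup}

We suppress the forgetful functor, so that \(\CC(X,Y)=\bigoplus_w\CZ(X,Y(w))\) for \(X,Y\in\CZ\). Both categories are Krull-Schmidt. A finite-dimensional \(\BZ\)-graded algebra is local if its weight zero part is local \cite{GG}. Thus indecomposable objects of \(\CZ\) stay indecomposable in \(\CC\), and two of them become isomorphic precisely when they differ by a unique weight shift.

Suppose \(T\in\CZ\) is \(n\)-cluster tilting in \(\CC\). Then \(\add T\) is \(n\)-cluster tilting in \(\CZ\). Indeed, homogeneous bases of \(\CC(T,X)\) and \(\CC(X,T)\) give approximations of \(X\) in both categories, and such an approximation splits in \(\CZ\) if it splits in \(\CC\).

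The use of a connection in the next proof is taken from \cite[Sec.\ 6]{KMV}.

\begin{lem}\label{lem:gradable}
If \(X\in\CC\) satisfies \(\CC(X,\sus X)=0\), then \(X\) lifts to \(\CZ\).
\end{lem}

\begin{proof}
Let \(D\) be the derivation of \(\CR\) that multiplies \(\CR_w\) by \(w\). Take \(X\) semi-free, and define \(\nabla(bx)=bD(x)\) for basis elements \(b\) and \(x\in\CR\). Then \(\partial\nabla\) is a closed \(\CR\)-linear endomorphism of degree \(1\), so it equals \(\partial\varphi\) for an \(\CR\)-linear \(\varphi\). Letting \(z\) act by \(\nabla-\varphi\) makes \(X\) a dg module over the Ore extension \(\CR[z]\), in which \(xz=(z+w)x\) for \(x\in\CR_w\).

Let \(X'\) be a semi-free resolution of \(X\) over \(\CR[z]\); it is torsion-free over \(k[z]\). The complex \(X''=X'\otimes_{k[z]}k(z)\) is a dg \(\CR[z]\)-module via \((m\otimes f(z))x=mx\otimes f(z-w)\). It is acyclic because each \(H^iX\) is finite-dimensional. So \(X\) is quasi-isomorphic to \(Y=\sus^{-1}(X''/X')\), on which \(z\) acts locally finitely.

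The generalised eigenspaces \(Y_\lambda\) of \(z\) are subcomplexes with \(Y_\lambda\CR_w\subseteq Y_{\lambda+w}\). A choice of representatives for \(k/\BZ\) turns this into a \(\BZ\)-grading. Finally, the graded \(\Hom\)-functor of \(Y\) is a direct summand of its ungraded one, so \(Y\) is compact as a graded module.
\end{proof}

\section{A trace formula for finite-dimensional dg algebras}\label{sec:trace}

Our goal here is Proposition~\ref{prop:unimodular}, which contains Theorem~\ref{thm:D}. Weights play no role until then.

\begin{setup}\label{setup:trace}
Let \(A\) be a finite-dimensional dg algebra with closed orthogonal idempotents \(e_1,\dots,e_r\) of degree zero and sum \(1\). Suppose that:
\begin{enumerate}[(\alph*)]
\item the bimodule \(A\) is built from the bimodules \(Ae_i\otimes_ke_jA\); and
\item the matrix \(C\) whose \((i,j)\)-entry is the Euler characteristic of \(e_iAe_j\) is invertible over \(k\).
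\end{enumerate}
Let \(D\) be a derivation of \(A\) of degree zero with \(dD=Dd\) and \(D(e_i)=0\). Let \(C_D\) be the matrix with entries \(\str(D|_{e_iAe_j})\).
\end{setup}

We first compare two traces. Tensor products of bimodules are over \(A\) and are not derived. For a dg bimodule \(M\), put \(M_\natural=M/[A,M]\). Interchanging the factors gives an isomorphism \(\tau\colon(N\otimes Q)_\natural\to(Q\otimes N)_\natural\).

Suppose the dg bimodule \(Q\) is finitely generated projective as a left module, once differentials are forgotten. Let \(Q^\vee\) be its left module dual. There are closed bimodule maps \(\mathrm{coev}\colon A\to Q^\vee\otimes Q\) and \(\mathrm{ev}\colon Q\otimes Q^\vee\to A\). For a homogeneous bimodule map \(\sigma\colon Q\otimes N\to N\otimes Q\), not necessarily closed, let \(\Phi_Q(\sigma)\) be the composite
\[
N_\natural\xrightarrow{\mathrm{coev}}(Q^\vee\otimes Q\otimes N)_\natural\xrightarrow{1\otimes\sigma}(Q^\vee\otimes N\otimes Q)_\natural\cong(N\otimes Q\otimes Q^\vee)_\natural\xrightarrow{\mathrm{ev}}N_\natural .
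\]
In terms of dual bases \(q_l\in Q\) and \(q_l^*\in Q^\vee\), it is the partial trace
\begin{equation}\label{eq:partial}
\Phi_Q(\sigma)(x)=\sum_l\pm(1\otimes q_l^*)\,\sigma(q_l\otimes x).
\end{equation}

\begin{lem}\label{lem:Phi}
The following hold.
\begin{enumerate}[\textup{(\roman*)}]
\item \(\partial\Phi_Q(\sigma)=\Phi_Q(\partial\sigma)\), and \(\Phi_Q((f\otimes1)\sigma)=f_\natural\Phi_Q(\sigma)\) for each bimodule map \(f\colon N\to N\).
\item If \(g\colon Q\to A\) and \(\psi\colon N\to N\otimes Q\) are bimodule maps of degree zero, then \(\Phi_Q(\psi(g\otimes1))=((1\otimes g)\psi)_\natural\).
\item If \(Q\) and \(N\) are finitely generated projective bimodules once differentials are forgotten, then \(\str\Phi_Q(\sigma)=\str(\tau\sigma_\natural)\).
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from the definition. For (ii), note that \((1\otimes g)\mathrm{coev}\colon A\to Q^\vee\) sends \(1\) to \(g\), and that evaluation against this element is \(g\).

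For (iii), neither side involves differentials. Neither changes if we add a direct summand to \(Q\) or \(N\) and extend \(\sigma\) by zero. So assume \(Q=A\otimes_kV\otimes_kA\) and \(N=A\otimes_kW\otimes_kA\), with \(V\) and \(W\) finite-dimensional. Then \(\sigma\) is determined by its restriction to \(V\otimes_kA\otimes_kW\). Since \(A\) is finite-dimensional, by linearity we may assume
\[
\sigma(v\otimes x\otimes w)=\varphi(v)\xi(x)\eta(w)\;b_1\otimes w_0\otimes b_2\otimes v_0\otimes b_3
\]
for homogeneous linear forms \(\varphi,\xi,\eta\) and homogeneous elements \(b_i,v_0,w_0\). Suppressing signs, the two operators are
\begin{align*}
\tau\sigma_\natural(v\otimes x\otimes w\otimes y)&=\varphi(v)\xi(x)\eta(w)\;v_0\otimes b_3yb_1\otimes w_0\otimes b_2,\\
\Phi_Q(\sigma)(w\otimes y)&=\varphi(v_0)\eta(w)\xi(b_3y)\;w_0\otimes b_2b_1 .
\end{align*}
Both have trace \(\varphi(v_0)\eta(w_0)\xi(b_3b_2b_1)\). Each computation uses only the multiplication of \(A\) and the symmetry and duality of cohomologically graded vector spaces. So in each the suppressed sign is the Koszul sign of the same permutation of the eight homogeneous symbols.
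\end{proof}

\begin{thm}\label{thm:trace}
In Setup~\ref{setup:trace}, we have \(\tr(C^{-1}C_D)=0\).
\end{thm}

\begin{proof}
\underline{Step 1}: A resolution with a diagonal.

By (a), the cone of the multiplication \(\bigoplus_iAe_i\otimes_ke_iA\to A\) has a finite semi-free resolution. Hence the multiplication extends to a surjective quasi-isomorphism
\[
\eps\colon P=\bigoplus_{j=1}^N Ae_{s(j)}\,v_j\,e_{t(j)}A\longrightarrow A.
\]
Here the \(v_j\) are homogeneous free generators, and \(dv_j\) lies in the subbimodule \(P_{<j}\) generated by \(v_1,\dots,v_{j-1}\). For \(i\leq r\), the generator \(v_i=e_i\otimes e_i\) is closed of degree zero and \(\eps(v_i)=e_i\).

Put \(\mu_1=1\otimes\eps\) and \(\mu_2=\eps\otimes1\), both maps \(P\otimes P\to P\). There is a closed bimodule map \(\Delta\colon P\to P\otimes P\) of degree zero with
\begin{equation}\label{eq:Delta}
\mu_2\Delta=1\qquad\text{and}\qquad\Delta(v_j)\in v_{s(j)}\otimes v_j+P\otimes P_{<j}.
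\end{equation}
Indeed, suppose \(\Delta\) is defined on \(P_{<j}\). Then \(\Delta(dv_j)-v_{s(j)}\otimes dv_j\) is a cycle in the acyclic complex \(e_{s(j)}(\Ker\eps\otimes P_{<j})e_{t(j)}\). Write it as \(dy\) and put \(\Delta(v_j)=v_{s(j)}\otimes v_j+y\).

Since \(\eps\mu_1=\eps\mu_2\) and \(P\otimes P\) is semi-free, there is a bimodule map \(h\colon P\otimes P\to P\) of degree \(-1\) with \(\partial h=\mu_1-\mu_2\). Put \(\gamma=\mu_1\Delta\), so that \(\gamma=1+\partial(h\Delta)\). Note also that
\begin{equation}\label{eq:swap}
(\mu_1)_\natural\tau=(\mu_2)_\natural\qquad\text{and}\qquad(\mu_2)_\natural\tau=(\mu_1)_\natural .
\end{equation}

\underline{Step 2}: The cohomology of \(P_\natural\).

Write \(\Phi=\Phi_P\) and \(K=\Phi(\Delta\mu_1)\). Let \(H\subseteq P_\natural\) be the span of \(v_1,\dots,v_r\). In \eqref{eq:partial}, take the \(q_l\) to be the elements \(v_jy\), with \(y\) in a basis of \(e_{t(j)}A\). We have \(\Delta\mu_1(v_jy\otimes x)=\Delta(v_j)y\eps(x)\). The form dual to \(v_jy\) kills \(P_{<j}\) and maps \(v_jA\) into \(ke_{s(j)}\). By \eqref{eq:Delta}, the corresponding term of \eqref{eq:partial} is a scalar multiple of \(v_{s(j)}\). Thus \(K\) has image in \(H\).

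By Lemma~\ref{lem:Phi}(i) and (ii),
\begin{equation}\label{eq:K}
\partial\Phi(\Delta h)=K-\gamma_\natural .
\end{equation}
So \(K\) is homotopic to the identity, and \(H\) spans the cohomology of \(P_\natural\). The chain map \(P_\natural\to k\) sending \(x\) to the supertrace of left multiplication by \(\eps(x)\) on \(Ae_j\) takes the value \(C_{ij}\) on \(v_i\). By (b), the inclusion \(H\subseteq P_\natural\) is therefore a quasi-isomorphism.

\underline{Step 3}: A one-sided connection.

Define \(\nabla\colon P\to P\) by \(\nabla(xv_jy)=D(x)v_jy\). It is right \(A\)-linear and satisfies \(\nabla(xp)=D(x)p+x\nabla(p)\). So \(a=\partial\nabla\) is a closed bimodule map of degree \(1\), and \(a(v_i)=0\) for \(i\leq r\). By Step 2, there is a linear endomorphism \(\alpha\) of \(P_\natural\) of degree zero with \(\partial\alpha=a_\natural\). Replacing \(\alpha\) by \(\alpha(1-\pi)\), where \(\pi\) is a chain projection onto \(H\), we may assume \(\alpha(H)=0\). We claim that
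\begin{equation}\label{eq:claim}
\str\alpha=0 .
\end{equation}

The map \(\Delta'=(\nabla\otimes1)\Delta-\Delta\nabla\) is a bimodule map with \(\partial\Delta'=(a\otimes1)\Delta-\Delta a\). The functional \(Z(\sigma)=\str(\tau\sigma_\natural)\) on bimodule endomorphisms of \(P\otimes P\) vanishes on boundaries. Applying it to \(\partial(\Delta'h)\) gives
\begin{equation}\label{eq:four}
Z\big((a\otimes1)\Delta h\big)-Z(\Delta ah)+Z(\Delta'\mu_1)-Z(\Delta'\mu_2)=0 .
\end{equation}

We show first that the last two terms vanish. By \eqref{eq:swap}, \(Z(\Delta'\mu_1)=\str(\mu_2\Delta')_\natural\). Since \(\nabla\) kills each \(v_j\), \eqref{eq:Delta} gives \(\mu_2\Delta'(v_j)\in P_{<j}\), so this trace is zero. Likewise \(Z(\Delta'\mu_2)=\str(\mu_1\Delta')_\natural\). As \(\nabla\) is right linear, \(\mu_1\Delta'=\nabla\gamma-\gamma\nabla\). With \(\kappa=h\Delta\), we have
\[
\nabla\gamma-\gamma\nabla=\partial(\nabla\kappa-\kappa\nabla)-(a\kappa+\kappa a).
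\]
Here \(\nabla\kappa-\kappa\nabla\), \(a\) and \(\kappa\) are bimodule maps. So \((\mu_1\Delta')_\natural\) is a boundary minus a supercommutator, and its supertrace is zero too.

For the first two terms, note that \(\str(a_\natural Y)=-\str(\alpha\,\partial Y)\) for each endomorphism \(Y\) of \(P_\natural\) of degree \(-1\). By Lemma~\ref{lem:Phi}(iii), Lemma~\ref{lem:Phi}(i) and \eqref{eq:K},
\[
Z\big((a\otimes1)\Delta h\big)=\str\big(a_\natural\Phi(\Delta h)\big)=-\str\big(\alpha(K-\gamma_\natural)\big).
\]
By \eqref{eq:swap} we have \(\partial(h_\natural\tau\Delta_\natural)=1-\gamma_\natural\), and so
\[
Z(\Delta ah)=\str(a_\natural\,h_\natural\tau\Delta_\natural)=-\str\big(\alpha(1-\gamma_\natural)\big).
\]
Thus \eqref{eq:four} reads \(\str\alpha=\str(\alpha K)\). Since \(K\) has image in \(H\) and \(\alpha(H)=0\), this proves \eqref{eq:claim}.

\underline{Step 4}: Adding the two sides.

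Define \(\nabla'(xv_jy)=xv_jD(y)\). Apply Steps 1--3 to \(A^{\mathrm{op}}\), with the same resolution \(P\). This gives an endomorphism \(\alpha'\) of \(P_\natural\) with \(\partial\alpha'=(\partial\nabla')_\natural\), \(\alpha'(H)=0\) and \(\str\alpha'=0\).

The sum \(\nabla+\nabla'\) satisfies the Leibniz rule on both sides. It therefore descends to an endomorphism \(D_\natural\) of \(P_\natural=\bigoplus_jv_j\,e_{t(j)}Ae_{s(j)}\), given by \(v_jy\mapsto v_jD(y)\). Now \(D_\natural-\alpha-\alpha'\) is a chain map which kills \(H\), so it is zero on cohomology. Hence \(\str D_\natural=\str\alpha+\str\alpha'=0\).

Let \(B_{il}\) be the sum of the signs \((-1)^{|v_j|}\) over those \(j\) with \(s(j)=i\) and \(t(j)=l\). Then \(\str D_\natural=\tr(BC_D)\). Since \(\eps\) is a quasi-isomorphism, \(CBC=C\), and so \(B=C^{-1}\).
\end{proof}

We will use the trace formula in the following form.

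\begin{prop}\label{prop:unimodular}
Let \(\Omega\) be a regular graded dg algebra and let \(G\in\per^\BZ\Omega\). Suppose that \(\RHom(G,Y)\) is perfect over \(\REnd(G)\) for each \(Y\in\per^\BZ\Omega\), and that
\[
\CQ=\{\,Y\in\per^\BZ\Omega\mid\RHom(G,Y)=0\,\}
\]
is contained in \(\pvd^\BZ\Omega\). Then \(K_0(\CQ)\) is a free \(\BZ[t^{\pm1}]\)-module of finite rank, and its Euler form has discriminant \(\pm1\).
\end{prop}

\begin{proof}
Assume \(\Omega\) is basic, and put
\begin{equation}\label{eq:pi}
\pi Y=\cone\big(\RHom(G,Y)\Lo_{\REnd(G)}G\to Y\big).
\end{equation}
This functor is given by tensoring with the bimodule \(\pi\Omega\). By hypothesis it is a left adjoint to the inclusion \(\CQ\subseteq\per^\BZ\Omega\). So \(K_0(\CQ)\) is a direct summand of \(K_0(\per^\BZ\Omega)\). It is free, because finitely generated projective \(\BZ[t^{\pm1}]\)-modules are free \cite{Sw}. We may assume it is non-zero.

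Choose \(X_1,\dots,X_r\in\CQ\) whose classes form a basis. After adding \(\pi\Omega\oplus\sus\pi\Omega\) to \(X_1\), the object \(X=\bigoplus X_i\) generates \(\CQ\) as a thick subcategory. Put \(A=\REnd(X)\), with the idempotents \(e_i\) given by the \(X_i\). Then \(\CQ\simeq\per^\BZ A\), and the \([e_iA]\) form a basis of its Grothendieck group. By Thomason's theorem \cite[Thm.\ 2.1]{Th}, a dense triangulated subcategory whose objects generate the Grothendieck group is the whole category. So each perfect graded \(A\)-module is built from the \(e_iA\). By duality, each perfect graded left module is built from the \(Ae_i\).

There are isomorphisms of bimodules
\[
A\cong\RHom(X,\pi X)\cong X\Lo_\Omega\RHom(X,\pi\Omega).
\]
By Lemma~\ref{lem:basic}(ii), the right side is built from bimodules \(\RHom(F,X)\otimes_k\RHom(X,\pi F')\) with \(F,F'\in\add\Omega\). As \(\RHom(F,X)\cong\RHom(\pi F,X)\), both factors are perfect over \(A\). Hence \(A\) is built, as a graded bimodule, from the \(Ae_i\otimes_ke_jA\).

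Let \(C(t)\) be the matrix with entries \(\lan X_j,X_i\ran\). Tensoring \(e_iA\) with the bimodule \(A\), built as above, gives \([e_iA]=\sum_j(C(t)B(t))_{ij}[e_jA]\) for a matrix \(B(t)\) over \(\BZ[t^{\pm1}]\). So \(C(t)\) is invertible, and \(\det C(t)=\pm t^m\) for some \(m\in\BZ\).

By Lemma~\ref{lem:models}(i), we may assume \(A\) is finite-dimensional. Let \(D\) multiply \(A_w\) by \(w\). We are then in Setup~\ref{setup:trace}, with \(C=C(1)\) and \(C_D=C'(1)\). The logarithmic derivative of \(\det C(t)\) at \(t=1\) is
\[
m=\tr\big(C(1)^{-1}C'(1)\big).
\]
This is zero in \(k\) by Theorem~\ref{thm:trace}, and so \(m=0\).
\end{proof}

Theorem~\ref{thm:D} is the case in which \(\Omega\) is an ordinary algebra and \(G=0\).

\section{\texorpdfstring{The determinant of \(\theta_\CT\)}{The determinant of theta}}\label{sec:theta}

We now return to cluster tilting theory. The following setup is in force in Subsections~\ref{subsec:error} and~\ref{subsec:compare}.

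\begin{setup}\label{setup:main}
In addition to Setup~\ref{setup:graded}, suppose \(\CZ\) has a Serre functor \(\BS\), and write \(\BS_n=\BS\sus^{-n}\). Let \(T,U\in\CZ\) be such that \(\CT=\add T\) and \(\CU=\add U\) are \(n\)-cluster tilting in \(\CZ\). We assume that the indecomposable summands of \(T\) are pairwise non-isomorphic in \(\CC\), and likewise for \(U\).
\end{setup}

\subsection{The error term and the Euler form}\label{subsec:error}

The graded dg algebra \(\Gamma_T=\tau_{\leq0}\REnd(T)\) is basic and connective. For \(X\in\CZ\), consider the graded \(\Gamma_T\)-module
\[
LX=\tau_{\leq0}\RHom(T,X).
\]
If \(X\in\CT\) is indecomposable, let \(S_X\) be the simple top of \(H^0LX\). By Lemma~\ref{lem:basic}(i), we may identify
\[
K_0(\per^\BZ\Gamma_T)=K_0^{\mathrm{sp}}(\CT)\qquad\text{and}\qquad K_0(\pvd^\BZ\Gamma_T)=K_0(\md\CT).
\]
Both are free of rank \(|T|\), with bases given by the summands of \(T\) and their simple tops. We abbreviate the second module to \(K(T)\).

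\begin{lem}\label{lem:L}
The following hold.
\begin{enumerate}[\textup{(\roman*)}]
\item For each \(X\in\CZ\), the module \(LX\) is perfect, its class is the index \(\ind_\CT X\), and the evaluation \(LX\Lo_{\Gamma_T}T\to X\) is an isomorphism.
\item The dg algebra \(\Gamma_T\) is regular, and the inclusion \(\pvd^\BZ\Gamma_T\subseteq\per^\BZ\Gamma_T\) induces \(\theta_\CT\) on Grothendieck groups.
\end{enumerate}
\end{lem}

\begin{proof}
Let \(X\to Y\to Z\to\sus X\) be a triangle, and let \(M\) be the cokernel of \(H^0LY\to H^0LZ\). The long exact sequence shows that the fibre \(F\) of \(LY\to LZ\) sits in a triangle
\begin{equation}\label{eq:L}
LX\longrightarrow F\longrightarrow\sus^{-1}M\longrightarrow\sus LX .
\end{equation}
If \(Y\to Z\) is a right \(\CT\)-approximation, then \(M=0\) and \(L\) preserves the triangle. Starting from any object, \(n-1\) successive such triangles lead to an object of \(\CT\), and the index is the alternating sum of the objects of \(\CT\) that occur \cite{IY}, \cite{Jo}. The assertions of (i) are clear on \(\CT\), so they follow by induction.

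Every \(M\in\md\CT\) arises from a triangle as above. By (i) and \eqref{eq:L}, it is perfect with class \(\ind_\CT X-\ind_\CT Y+\ind_\CT Z\). This is \(\theta_\CT[M]\) by the additivity formula of \cite{JS}.
\end{proof}

It follows from Lemma~\ref{lem:basic}(i) that the Gram matrix of \(K(T)\) is the conjugate transpose of the matrix of \(\theta_\CT\). In particular,
\begin{equation}\label{eq:gram}
K(T)\text{ has discriminant }\ol{\det\theta_\CT}\text{ and left radical }\Ker\theta_\CT .
\end{equation}

By \cite[Prop.\ 3.4, Thm.\ 3.10]{IY}, we have \(\BS_n\CT=\CT\), and each indecomposable \(X\in\CT\) has an Auslander-Reiten \((n+2)\)-angle
\begin{equation}\label{eq:AR}
\BS_nX=X_{n+1}\longrightarrow X_n\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0=X
\end{equation}
in \(\CT\). Define a \(\BZ[t^{\pm1}]\)-linear automorphism \(\nu\) of \(K(T)\) by \(\nu[S_X]=[S_{\BS_nX}]\).

\begin{lem}\label{lem:duality}
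For \(x,y\in K(T)\), we have \(\lan x,y\ran=(-1)^{n+1}\,\ol{\lan y,\nu x\ran}\). Consequently, \(\Ker\theta_\CT\) is also the right radical of \(K(T)\), and it is preserved by \(\nu^{\pm1}\).
\end{lem}

\begin{proof}
The angle \eqref{eq:AR} consists of a right almost split morphism and successive right \(\CT\)-approximations. So \eqref{eq:L} gives \(\theta_\CT[S_X]=\sum_l(-1)^l[X_l]\), as in \cite{JS}. For indecomposable \(Y\in\CT\), the constant term of \(\lan S_X,S_Y\ran\) is therefore \(\sum_l(-1)^lm_l\), where \(m_l\) is the multiplicity of \(Y\) in \(X_l\).

Read backwards, \eqref{eq:AR} is the Auslander-Reiten angle of \(\BS_nX\) in \(\CT^{\mathrm{op}}\). Duality over \(k\) identifies \(\pvd^\BZ(\Gamma_T^{\mathrm{op}})\) with the opposite of \(\pvd^\BZ\Gamma_T\), matching the simple modules attached to the same object. So the constant term of \(\lan S_Y,S_{\BS_nX}\ran\) is \(\sum_l(-1)^{n+1-l}m_l\). Letting \(Y\) run through its weight shifts gives the formula, and the last assertion follows from it and \eqref{eq:gram}.
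\end{proof}

\subsection{Comparing two cluster tilting subcategories}\label{subsec:compare}

We embed the perfect categories of \(\Gamma_T\) and \(\Gamma_U\) in that of a single regular dg algebra, in such a way that Proposition~\ref{prop:unimodular} applies to both complements.

\begin{prop}\label{prop:common}
There are a regular graded dg algebra \(\wt\Omega\) and objects \(G_T,G_U\in\per^\BZ\wt\Omega\) such that the following hold for \(V\in\{T,U\}\).
\begin{enumerate}[\textup{(\alph*)}]
\item \(\REnd(G_V)\simeq\Gamma_V\), and \(\RHom(G_V,Y)\) is perfect over \(\Gamma_V\) for each \(Y\in\per^\BZ\wt\Omega\).
\item The functor \(-\Lo_{\Gamma_V}G_V\) maps \(\pvd^\BZ\Gamma_V\) into \(\pvd^\BZ\wt\Omega\).
\item \(\CQ_V=\{\,Y\in\per^\BZ\wt\Omega\mid\RHom(G_V,Y)=0\,\}\) is contained in \(\pvd^\BZ\wt\Omega\).
\end{enumerate}
Moreover, \(\RHom(Y,G_T)\) has finite-dimensional cohomology for each \(Y\in\CQ_T\).
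\end{prop}

\begin{proof}
\underline{Step 1}: A common enlargement which need not be regular.

Put \(\CE=\REnd(T\oplus U)\) and \(\Omega=\tau_{\leq0}\CE\). Write \(\Omega=G_T\oplus G_U\) as a right module, according to the two summands. Then \(\REnd(G_V)\simeq\Gamma_V\), and \(\RHom(G_T,G_U)\cong LU\). By Lemma~\ref{lem:L}(i) for \(T\), and for \(U\) in the opposite category, this bimodule is perfect on each side. The same holds with \(T\) and \(U\) interchanged.

Let
\[
B=\cone\big(LU\Lo_{\Gamma_T}G_T\to G_U\big)\in\per^\BZ\Omega .
\]
Then \(\RHom(G_T,B)=0\), and \(G_T\oplus B\) generates \(\per^\BZ\Omega\). Under \(\per^\BZ\CE\simeq\CZ\), the module \(B\Lo_\Omega\CE\) is the cone of the evaluation \(LU\Lo_{\Gamma_T}T\to U\), so it is zero. Therefore
\[
\sus B\cong B\Lo_\Omega(\CE/\Omega)\qquad\text{and}\qquad\sus\RHom(B,\Omega)\cong\RHom(B,\CE/\Omega).
\]
Since \(B\) is perfect, the right sides have cohomology bounded below, while the left sides have degreewise finite-dimensional cohomology bounded above. So \(B\) and \(\RHom(B,\Omega)\) have finite-dimensional cohomology.

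The cohomology of \(B\), and hence that of \(\REnd(B)\cong\RHom(G_U,B)\), vanishes in positive degrees. By Lemmas~\ref{lem:models}(ii) and~\ref{lem:auslander}, \(\REnd(B)\) is quasi-isomorphic to \(\Lambda=f_0\CA f_0\) for a finite-dimensional regular \(\CA\). (If \(B=0\), take \(\CA=0\).)

\underline{Step 2}: The algebra \(\wt\Omega\).

Regard \(N=\RHom(B,G_T)\) as a \(\Gamma_T\)-\(\Lambda\)-bimodule. After shifting \(B\), its cohomology lies in degrees \([-l,0]\) for some \(l\geq0\). The cohomology of \(N\Lo_\Lambda f_0\CA\) is degreewise finite-dimensional and vanishes in positive degrees. So the \(\Gamma_T\)-\(\CA\)-bimodule
\[
\wt N=\tau_{\geq-l}\,\tau_{\leq 0}\big(N\Lo_\Lambda f_0\CA\big)
\]
has finite-dimensional cohomology, and \(\wt Nf_0\cong N\). Define the connective dg algebra
\[
\wt\Omega=\begin{pmatrix}\Gamma_T&\wt N\\0&\CA\end{pmatrix}.
\]
Its corner at the idempotent \(\operatorname{diag}(1,f_0)\) is quasi-isomorphic to \(\REnd(G_T\oplus B)\). Induction from this corner gives a fully faithful functor \(\per^\BZ\Omega\to\per^\BZ\wt\Omega\), and we keep the names \(G_T,G_U\) for the images. Thus \(G_T\) is the first row of \(\wt\Omega\), and \(\CQ_T=\per^\BZ\CA\) is generated by the second row.

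Properties (a) and (c) for \(V=T\) are now clear, as is the final assertion. If \(M\in\pvd^\BZ\Gamma_T\), then \(M\) is perfect. So \(M\Lo_{\Gamma_T}G_T\) is a perfect module, and it is an extension of \(M\) by \(M\Lo_{\Gamma_T}\wt N\in\pvd^\BZ\CA\). This gives (b) for \(V=T\). Since \(\CA\) is regular, it also shows that all simple \(\wt\Omega\)-modules are perfect. Hence \(\wt\Omega\) is regular. The triangle \eqref{eq:pi} for \(G_T\) now yields a criterion for \(Y\in\per^\BZ\wt\Omega\):
\begin{equation}\label{eq:criterion}
Y\in\pvd^\BZ\wt\Omega\iff\RHom(G_T,Y)\in\pvd^\BZ\Gamma_T .
\end{equation}

\underline{Step 3}: The object \(G_U\).

It suffices to check (a) on the two rows of \(\wt\Omega\). For \(Y=G_T\) it was seen in Step 1. For \(Y=\CA\), the module \(\RHom(G_U,\CA)\) has finite-dimensional cohomology, so it is perfect because \(\Gamma_U\) is regular.

If \(M\in\pvd^\BZ\Gamma_U\), then \(\RHom(G_T,M\Lo_{\Gamma_U}G_U)\cong M\Lo_{\Gamma_U}LU\). This has finite-dimensional cohomology because \(LU\) is perfect over \(\Gamma_U\). So (b) follows from \eqref{eq:criterion}.

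Let \(\pi\) be the functor \eqref{eq:pi} for \(G_U\). Then \(\CQ_U\) is generated by \(\pi\CA\) and \(\pi G_T\). The first lies in \(\pvd^\BZ\wt\Omega\) by (b). The second is the image of the \(\Omega\)-module obtained from \(B\) by interchanging \(T\) and \(U\), which has finite-dimensional cohomology by Step 1. So it lies in \(\pvd^\BZ\wt\Omega\) by \eqref{eq:criterion}. This proves (c).
\end{proof}

\begin{thm}\label{thm:det}
In Setup~\ref{setup:main}, we have \(\det\theta_\CT=\pm\det\theta_\CU\) in \(\BZ[t^{\pm1}]\).
\end{thm}

\begin{proof}
Take \(\wt\Omega\) as in Proposition~\ref{prop:common}, and put \(\wt K=K_0(\pvd^\BZ\wt\Omega)\). For \(V\in\{T,U\}\), the triangles \eqref{eq:pi} give a semi-orthogonal decomposition of \(\per^\BZ\wt\Omega\) into \(\per^\BZ\Gamma_V\) and \(\CQ_V\). By (b) and (c), it restricts to a decomposition of \(\pvd^\BZ\wt\Omega\) into \(\pvd^\BZ\Gamma_V\) and \(\CQ_V\). Thus
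\begin{equation}\label{eq:two}
K(T)\oplus K_0(\CQ_T)=\wt K=K(U)\oplus K_0(\CQ_U),
\end{equation}
and the Euler form is block triangular for each decomposition. Both \(K_0(\CQ_T)\) and \(K_0(\CQ_U)\) have discriminant \(\pm1\) by Proposition~\ref{prop:unimodular}. The result follows from \eqref{eq:gram} and Subsection~\ref{subsec:conventions}\ref{item:disc}.
\end{proof}

The determinant in Theorem~\ref{thm:det} may be zero. To count summands in all cases, we first divide by the radical.

\begin{thm}\label{thm:count}
In Setup~\ref{setup:main}, suppose \(\BS_n^rT\cong T(w)\) for some \(r>0\) and \(w\neq0\). Then \(|T|=|U|\).
\end{thm}

\begin{proof}
After replacing \((r,w)\) by a multiple, each indecomposable \(X\in\CT\) satisfies \(\BS_n^rX\cong X(w)\), and each indecomposable \(Y\in\CU\) satisfies \(\BS_n^rY\cong Y(w_Y)\) for some \(w_Y\). Since \(T\) generates \(\CC\), there are \(X\) and \(l\) with \(\CC(X,\sus^lY)\neq0\). Applying \(\BS_n^r\) shows that this finite-dimensional graded space is isomorphic to its shift by \(w_Y-w\). So \(w_Y=w\). Hence \(\nu^r=t^{-w}\) on both \(K(T)\) and \(K(U)\).

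Let \(\vartheta\colon\wt K\to K_0(\per^\BZ\wt\Omega)\) be the natural map. With respect to the decompositions \eqref{eq:two}, it is \(\theta_\CT\oplus1\) and also \(\theta_\CU\oplus1\). Therefore
\begin{equation}\label{eq:kernels}
\Ker\theta_\CT=\Ker\vartheta=\Ker\theta_\CU .
\end{equation}
This submodule lies in the left radical of \(\wt K\). It lies in the right radical as well. Indeed, let \(y\in\Ker\theta_\CT\). Then \(\lan K(T),y\ran=0\) by Lemma~\ref{lem:duality}. For \(Y\in\CQ_T\), the form \(\lan Y,-\ran\) is defined on all of \(K_0(\per^\BZ\Gamma_T)\), by the last assertion of Proposition~\ref{prop:common}. So \(\lan Y,y\ran=0\).

Extend scalars to the principal ideal domain \(\BQ[t^{\pm1}]\). The module \(K(T)/\Ker\theta_\CT\) is torsion-free, and hence free, say of rank \(\rho_T\). Its Euler form is non-degenerate, so it has a discriminant \(\delta_T\neq0\). By Lemma~\ref{lem:duality}, \(\delta_T=\pm\ol{\delta_T\det\nu}\), where \(\nu\) acts on this quotient. Since \((\det\nu)^r=t^{-w\rho_T}\), we obtain
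\begin{equation}\label{eq:palindrome}
\big(\delta_T/\ol{\delta_T}\big)^r=\pm t^{w\rho_T}.
\end{equation}
The same holds for \(U\).

Now divide \eqref{eq:two} by \eqref{eq:kernels} and take discriminants. By Proposition~\ref{prop:unimodular}, \(\delta_T\) and \(\delta_U\) differ by a factor in \(\BQ^\times\). So \eqref{eq:palindrome} gives \(w\rho_T=w\rho_U\), whence \(\rho_T=\rho_U\). Adding the rank of \eqref{eq:kernels} to both sides gives \(|T|=|U|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since \(n\geq2\), the object \(U\) is rigid, so it lifts to \(\CZ\) by Lemma~\ref{lem:gradable}. By Subsection~\ref{subsec:graded}, both \(\add T\) and \(\add U\) are \(n\)-cluster tilting in \(\CZ\). After replacing \((r,w)\) by a multiple, the hypothesis holds for each indecomposable summand of \(T\), so we may discard repeated summands. Now apply Theorem~\ref{thm:count}.
\end{proof}

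\subsection{Connection to cluster categories, singularities and self-injective algebras}\label{subsec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
(i) By \cite{Am} and \cite{Guo}, the category \(\CC=\per\Pi/\pvd\Pi\) is \(\Hom\)-finite and \(n\)-Calabi-Yau, and \(\Pi\) is an \(n\)-cluster tilting object. The simple modules generate \(\pvd\Pi\) and are graded, so the endomorphism algebra \(\CR\) of \(\Pi\) in the dg quotient is graded. The duality pairing of \cite[Sec.\ 1]{Am} is obtained from the Calabi-Yau pairing on \(\Pi\)-modules by composing morphisms, so it is homogeneous of the same non-zero weight. Thus \(\CZ\) has Serre functor \(\sus^n(w)\) with \(w\neq0\), and Theorem~\ref{thm:A} applies.

(ii) The category \(\CC_n(A)\) is the perfect category of the dg orbit category of \(\mathsf D^b(\md A)\) under \(\BS_n\) \cite{Ke05}, and \(A\) is \(n\)-cluster tilting in it \cite{Am}, \cite{Guo}. The orbit category is graded by construction, with \(\CZ=\mathsf D^b(\md A)\) and \((1)=\BS_n^{-1}\). So the first assertion follows from Theorem~\ref{thm:A}. Every \(n\)-cluster tilting subcategory of \(\CZ\) is \(\BS_n\)-stable. By \cite[Sec.\ 2.2]{HI}, if one of them has finitely many \(\BS_n\)-orbits of indecomposable objects, then so do all. The second assertion now follows from Theorem~\ref{thm:count}.

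(iii) The two descriptions of \(M\) agree by \cite{Iy}. The stable category \(\CC\) of \(\CM\widehat R\) is \(\Hom\)-finite and is generated by the image of the residue field; see \cite[App.\ A]{KMV}. So it is graded, and \(\CZ\) is the stable category of graded Cohen-Macaulay \(R\)-modules. By \cite{AR}, the latter has Serre functor \(\sus^{d-1}(a)\), where \(R(a)\) is the canonical module. If a \((d-1)\)-cluster tilting module exists, then it is gradable by Lemma~\ref{lem:gradable}, so \(R\) has a non-commutative crepant resolution. Then \(R\) has rational singularities \cite{SV}, and hence \(a<0\) \cite{Fl}. Apply Theorem~\ref{thm:A}, and add the free summand.

(iv) We may assume \(\Lambda\) is basic, connected and not simple. Its stable module category \(\CC\) is generated by the simple modules, so it is graded, and \(\CZ\) is the stable category of graded modules. Let \(M=\Lambda\oplus T\) be a basic \(n\)-cluster tilting module, which we may take to be graded. For a suitable \(r>0\), each indecomposable summand \(X\) of \(T\) satisfies \(\BS_n^rX\cong X(w_X)\). As in the proof of Theorem~\ref{thm:count}, there are no non-zero morphisms between suspensions of summands with different \(w_X\). Since \(\Lambda\) is connected, \(\CC\) is not a non-trivial product. So all the \(w_X\) equal one integer \(w\), and it remains to show that \(w\neq0\).

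The algebra \(\End_\Lambda(M)\) has finite global dimension \cite{Iy}, so its graded Cartan determinant is \(\pm1\) by Theorem~\ref{thm:D}. Its inverse Cartan matrix records the projective resolutions of the simple modules. For a summand of \(T\), the resolution comes from a right almost split morphism and successive right \(\add M\)-approximations, and these give triangles in \(\CZ\). By \eqref{eq:L}, the principal submatrix indexed by \(T\) is therefore the matrix of \(\theta_\CT\). Jacobi's identity for complementary minors gives \(\det\theta_\CT=\pm c\), where \(c\) is the graded Cartan determinant of \(\Lambda\).

Now \(c\) has constant term \(1\). Self-injectivity gives \(c=\pm t^\ell\ol c\), where \(\ell>0\) is the sum of the weights of the socles of the indecomposable summands of \(\Lambda\). The derivation of \eqref{eq:palindrome} did not use \(w\neq0\), so it gives \(|w|\,|T|=r\ell>0\). Thus Theorem~\ref{thm:A} applies.
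\end{proof}

We close with the example promised in Section~\ref{sec:intro}, which shows why the index alone cannot prove these results.

\begin{rem}\label{rem:zero}
Let \(M\) be a simply connected, closed manifold of dimension \(n+1\), and let \(\Pi\) be the dg algebra of chains on its based loop space. Then \(\Pi\) is \((n+1)\)-Calabi-Yau \cite{BD}, with \(H^0\Pi=k\) and \(\Ext^*_\Pi(k,k)=H^*(M;k)\). Let \(T\) be the image of \(\Pi\) in its cluster category, so that \(\End T=k\) and \(\tau_{\leq0}\REnd(T)\simeq\Pi\). The ungraded form of Lemma~\ref{lem:L} gives \(\theta_\CT[k]=\chi(M)[T]\). The additivity formula for the triangle \(\sus^{-1}T\to0\to T\to T\) then gives
\[
\ind_\CT(\sus^{-1}T)=(\chi(M)-1)\,[T].
\]
For \(M=S^2\times S^2\), the \(3\)-cluster tilting object \(\sus^{-1}T\) has index \(3[T]\), which is not a basis. For \(M=\mathbb{HP}^2\,\#\,(S^3\times S^5)\), we have \(\chi(M)=1\), and the \(7\)-cluster tilting object \(\sus^{-1}T\) has index zero.
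\end{rem}

\end{document}
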